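\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\msN}{\mathscr{N}}
\newcommand{\msO}{\mathscr{O}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\msU}{\mathscr{U}}
\newcommand{\transpose}{^\top}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trank}{trank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{Typical ranks of real $3$-tensors and a curve of rank one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

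\begin{abstract}
Let $m,n\geq 2$ and $(m-1)(n-1)+2\leq p\leq mn$.
The typical ranks of $\RRR^{m\times n\times p}$ are $p$ and $p+1$ when some
bilinear map $\RRR^m\times\RRR^n\to\RRR^{mn-p}$ is nonsingular, and $p$ is the
only one otherwise. We prove this theorem of Sumi, Miyazaki and Sakata by
linear algebra and the implicit function theorem. For a general space of
matrices through a given rank one matrix, a fixed point equation produces a
curve of rank one matrices in the space. The Wronskian of this curve is a
polynomial in the parameters of the space, and one monomial curve shows that
this polynomial is not zero.
\end{abstract}

\section{Introduction}

Let $\RRR^{m\times n\times p}=\RRR^m\otimes\RRR^n\otimes\RRR^p$ carry the
Euclidean topology. The rank of a tensor is the least number of tensors
$x\otimes y\otimes c$ of which it is the sum. We call $r$ a typical rank if all
tensors in some nonempty open set have rank $r$, and write $\trank(m,n,p)$ for
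the set of these numbers. A bilinear map $f\colon\RRR^m\times\RRR^n\to\RRR^u$
is nonsingular if $f(x,y)\neq0$ whenever $x\neq0$ and $y\neq0$. The least $u$
admitting such a map is written $m\#n$.

Suppose that $3\leq m\leq n$ and $(m-1)(n-1)+1\leq p\leq mn$. The smallest
typical rank is then $p$, by Catalisano, Geramita and Gimigliano \cite{CGG}.
For $p>(m-1)n$, ten Berge \cite{tB} found that there is no other. For
$p=(m-1)n$, Sumi, Miyazaki and Sakata \cite{SMS15} showed that a second one
occurs exactly when $m\#n\leq n$. In \cite[Theorems 1.1, 1.2 and 8.1]{SMS17}
they went on to obtain the next two theorems for $m,n\geq3$.

\begin{thm}\label{thm:main0}
Let $m,n\geq2$ and $(m-1)(n-1)+1\leq p\leq mn$. Then
$\{p\}\subset\trank(m,n,p)\subset\{p,p+1\}$, and the following hold.
\begin{enumerate}
\item If some bilinear map $\RRR^m\times\RRR^n\to\RRR^{mn-p}$ is nonsingular,
then $\trank(m,n,p)=\{p,p+1\}$.
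\item If none is nonsingular and $p\geq(m-1)(n-1)+2$, then
$\trank(m,n,p)=\{p\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main1}
For $m,n\geq2$ and $p=(m-1)(n-1)+k$ with $k\geq2$, one has
$$
\trank(m,n,p)=\begin{cases}
\{p,p+1\}&\text{if } k\leq m+n-1-(m\#n),\\
\{p\}&\text{if } m+n-(m\#n)\leq k\leq m+n-2,\\
\{mn\}&\text{if } k\geq m+n-1.
\end{cases}
$$
\end{thm}

The condition on $p$ in Theorem~\ref{thm:main0}\,(2) cannot be dropped
\cite{SMSsemi}. The difficult point in both theorems is to pass from one real
rank one matrix in a general $p$-dimensional space of matrices to a basis of
such matrices. In \cite{SMS17} this is done through the primality and the real
radicals of determinantal ideals, monomial preorders and Pl\"ucker relations.
The simplest earlier proof known to us is that of Breiding, Eggleston and
Rosana \cite[Section 3]{BER}, which also allows $m=2$. They intersect the
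complexified space with the Segre variety and invoke the General Position
Theorem, Bertini's theorem, and the Zariski density of the real points of an
irreducible variety with a smooth real point.

We replace these tools by Lemma~\ref{lem:curve}, whose proof comes down to the
linear independence of $1,t,\ldots,t^{p-1}$. Apart from linear algebra and
elementary topology, the proofs of the two theorems use only the implicit
function theorem and the fact that a nonzero real polynomial is nonzero on a
dense open set. They need no complex or semi-algebraic geometry, and no earlier
result on typical or generic ranks. The results on ideals in \cite{SMS17} and
on probabilities in \cite{BER} are neither used nor reproved.

The new part is Section~\ref{sec:curve}. Its ingredients, the Wronskian and
Kronecker's substitution, are classical, and linear algebra on the power series
of a branch is familiar from Kaltofen's work on irreducibility \cite{Kal}. The
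remaining steps are known, and we include their short proofs. The description
of nonsingular bilinear maps by spaces of matrices is as in \cite{BER}.
Lemma~\ref{lem:open} is the usual tangent space computation of Terracini
(cf.\ \cite{CGG}). Adjoining a rank one slice to get the bound $p+1$ is an idea
of \cite[Section 8]{SMS17}, used also in \cite{BER}.

Section~\ref{sec:nonsingular} fixes notation and expresses nonsingularity in
terms of slices. In Section~\ref{sec:curve} we construct the curve of rank one
matrices, and in Section~\ref{sec:rankp} we find open sets of tensors of rank
at most $p$. Section~\ref{sec:upper} contains the upper bound and the proofs of
the two theorems.

\section{Slices and nonsingular bilinear maps}\label{sec:nonsingular}

Throughout, $m,n\geq2$ and $q=(m-1)(n-1)$.

\begin{notation}\leavevmode
\begin{enumerate}
\item Rows and columns of $m\times n$ matrices are numbered from $0$. We write
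$e_i$ for the standard basis vectors and $E_{ij}=e_ie_j\transpose$ for the
matrix units. The \emph{inner block} of a matrix consists of its $q$ entries
outside row $0$ and column $0$.
\item A tensor $T\in\RRR^{m\times n\times p}$ is written as the list
$(T_0;\ldots;T_{p-1})$ of its slices $T_k\in\RRR^{m\times n}$.
\item $\msR_p$ is the set of $T\in\RRR^{m\times n\times p}$ with
$\rank T\leq p$, and $\overline{\msR_p}$ is its closure.
\item Two tensors are \emph{equivalent} if they lie in the same orbit of
$\mathrm{GL}(m)\times\mathrm{GL}(n)\times\mathrm{GL}(p)$. This group acts by
homeomorphisms preserving the rank, so it preserves $\overline{\msR_p}$.
\end{enumerate}
\end{notation}

\begin{remark}\label{rem:basic}\leavevmode
\begin{enumerate}
\item Read slice by slice, the definition of rank says that $\rank T\leq r$ if
and only if all $T_k$ lie in the span of $r$ matrices of the form
$xy\transpose$.
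\item If a matrix of real polynomials has full rank at one point, then it has
full rank on a dense open set, since one of its maximal minors is a nonzero
polynomial.
\end{enumerate}
\end{remark}

\begin{definition}
Let $\msN_p$ be the set of $T\in\RRR^{m\times n\times p}$ such that the matrix
$\sum_kc_kT_k$ has rank at least $2$ for every nonzero $c\in\RRR^p$.
\end{definition}

\begin{lemma}\label{lem:N}
Let $1\leq p\leq mn$. The set $\msN_p$ is open, and its elements have rank
greater than $p$. It is nonempty if and only if some bilinear map
$\RRR^m\times\RRR^n\to\RRR^{mn-p}$ is nonsingular.
\end{lemma}

\begin{proof}
Having rank at least $2$ is an open condition on a matrix, and $c$ may be
restricted to the compact unit sphere. Hence $\msN_p$ is open.

The slices of $T\in\msN_p$ span a $p$-dimensional space $L$ without rank one
matrices. If $L$ lay in the span of $p$ matrices $xy\transpose$, it would equal
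that span, which is impossible. So $\rank T>p$. Moreover,
$(x,y)\mapsto xy\transpose+L$ is a nonsingular bilinear map to
$\RRR^{m\times n}/L\cong\RRR^{mn-p}$.

Conversely, write a nonsingular bilinear map as $F(xy\transpose)$ with
$F\colon\RRR^{m\times n}\to\RRR^{mn-p}$ linear. The kernel of $F$ has dimension
at least $p$ and contains no rank one matrix. Any $p$ independent elements of
it are the slices of a tensor in $\msN_p$.
\end{proof}

\section{A curve of rank one matrices}\label{sec:curve}

In this section $p$ is any integer with $p\geq q+2$. For $1\leq i\leq m-1$ and
$1\leq j\leq n-1$ put
$$
h(j)=1+(j-1)(m-1),\qquad \kappa(i,j)=i+h(j).
$$
Then $\kappa$ numbers the positions of the inner block by $2,3,\ldots,q+1$.
For $z=(\xi,\eta)\in\RRR^{m-1}\times\RRR^{n-1}$ put
$B(z)=\left(\begin{smallmatrix}0&\eta\transpose\\ \xi&O\end{smallmatrix}\right)
\in\RRR^{m\times n}$.

\begin{definition}
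For a real $(m+n-2)\times(p-1)$ matrix $W$ with columns $w_1,\ldots,w_{p-1}$,
let $T(W)$ be the tensor with slices
$$
T_0=E_{00},\qquad
T_k=\begin{cases}
B(w_k)+E_{ij}&\text{if } k=\kappa(i,j),\\
B(w_k)&\text{if $k=1$ or $q+2\leq k\leq p-1$.}
\end{cases}
$$
\end{definition}

\begin{lemma}\label{lem:curve}
There is a nonzero polynomial $\Delta$ in the entries of $W$ such that
$\rank T(W)\leq p$ whenever $\Delta(W)\neq0$. In particular,
$T(W)\in\overline{\msR_p}$ for every $W$.
\end{lemma}

\begin{proof}
For $t\in\RRR$, $z=(\xi,\eta)$ and $0\leq k\leq p-1$, set $c_k=\xi_i\eta_j$ if
$k=\kappa(i,j)$, and $c_k=t^k$ for the other $k$. In particular $c_0=1$ and
$c_1=t$. If
\begin{equation}\label{eq:fixed}
z=\sum_{k=1}^{p-1}c_kw_k,
\end{equation}
then
\begin{equation}\label{eq:rankone}
\sum_{k=0}^{p-1}c_kT_k
=\begin{pmatrix}1&\eta\transpose\\ \xi&\xi\eta\transpose\end{pmatrix}
=\begin{pmatrix}1\\ \xi\end{pmatrix}
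 \begin{pmatrix}1\\ \eta\end{pmatrix}\transpose .
\end{equation}
The right side of \eqref{eq:fixed} and its derivative with respect to $z$
vanish at $(t,z)=(0,0)$. By the implicit function theorem, for every $W$ the
equation has a unique smooth solution $z(t)$ near $t=0$ with $z(0)=0$. Let
$c_k(t)$ be the value of $c_k$ along it. Write $[t^l]g=g^{(l)}(0)/l!$, and put
$$
\Delta(W)=\det\bigl([t^l]c_k\bigr)_{0\leq k,l\leq p-1}.
$$

First, $\Delta$ is a polynomial. Indeed, since $z(0)=0$, we have
$$
[t^l](\xi_i\eta_j)=\sum_{s=1}^{l-1}[t^s]\xi_i\cdot[t^{l-s}]\eta_j .
$$
Thus \eqref{eq:fixed} expresses $[t^l]z$ as a polynomial in $W$ and the
$[t^s]z$ with $s<l$. By induction every $[t^l]z$, and hence every $[t^l]c_k$,
is polynomial in $W$.

Next, $\Delta$ is not zero. Choose the rows of $W$ to be the standard basis
vectors for which \eqref{eq:fixed} reads
$$
\xi_i=c_i\quad(1\leq i\leq m-1),\qquad
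\eta_j=c_{h(j)}\quad(1\leq j\leq n-1).
$$
On the curve $\xi_i=t^i$, $\eta_j=t^{h(j)}$ we have
$\xi_i\eta_j=t^{\kappa(i,j)}$, so $c_k=t^k$ for all $k$. This curve therefore
solves the equations, and it is $z(t)$ by uniqueness. Hence $\Delta(W)=1$ for
this $W$.

Finally, let $W$ be any matrix with $\Delta(W)\neq0$. The functions $c_k(t)$
are then linearly independent, so the vectors $(c_0(t),\ldots,c_{p-1}(t))$ span
$\RRR^p$. Take $p$ values of $t$ for which they form a basis. The corresponding
$p$ rank one matrices \eqref{eq:rankone} have the same span as the slices, and
$\rank T(W)\leq p$ by Remark~\ref{rem:basic}\,(1).
\end{proof}

\begin{example}
For $m=n=3$ and $p=6$, the special $W$ in the proof gives
$$
\sum_{k=0}^5t^kT_k=
\begin{pmatrix}1&t&t^3\\ t&t^2&t^4\\ t^2&t^3&t^5\end{pmatrix}.
$$
\end{example}

Gaussian elimination reduces the general case to the tensors $T(W)$.

\begin{prop}\label{prop:closure}
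Let $p\geq q+2$. Every $T\in\RRR^{m\times n\times p}\setminus\msN_p$ belongs to
$\overline{\msR_p}$.
\end{prop}

\begin{proof}
Some nontrivial combination of the slices has rank at most one. Passing to an
equivalent tensor, we may assume that $T_0=\lambda E_{00}$ with
$\lambda\in\RRR$. Among tensors of this form, those for which $\lambda\neq0$
and the inner blocks of $T_1,\ldots,T_{p-1}$ span $\RRR^{(m-1)\times(n-1)}$ are
dense, because $p-1\geq q$. Since $\overline{\msR_p}$ is closed, it suffices to
treat these.

Scale $T_0$ to $E_{00}$. By an invertible linear change of
$T_1,\ldots,T_{p-1}$, make the inner block of $T_{\kappa(i,j)}$ equal to that
of $E_{ij}$, and make the other inner blocks zero. Then subtract multiples of
$T_0$ to clear the $(0,0)$ entries of $T_1,\ldots,T_{p-1}$. The result is an
equivalent tensor of the form $T(W)$, and Lemma~\ref{lem:curve} applies.
\end{proof}

\section{Tensors of rank at most $p$}\label{sec:rankp}

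Typical ranks are defined by open sets, and the next lemma supplies them.

\begin{lemma}\label{lem:open}
Let $p\geq q+1$. There is an open subset $\msO_p$ of $\RRR^{m\times n\times p}$
with $\msO_p\subset\msR_p\subset\overline{\msO_p}$. In particular
$\msO_p\neq\emptyset$.
\end{lemma}

\begin{proof}
The set $\msR_p$ is the image of the polynomial map $\Phi$ which sends vectors
$x_l\in\RRR^m$, $y_l\in\RRR^n$ $(0\leq l\leq p-1)$ and a $p\times p$ matrix
$C=(c_{kl})$ to the tensor with slices $\sum_lc_{kl}x_ly_l\transpose$. Where
$C$ is the identity, the differential of $\Phi$ is the direct sum over $k$ of
the linear maps
$$
\Phi_k\colon(\dot x_k,\dot y_k,\dot c_{k0},\ldots,\dot c_{k,p-1})\mapsto
\dot x_ky_k\transpose+x_k\dot y_k\transpose+\sum_l\dot c_{kl}x_ly_l\transpose
\in\RRR^{m\times n}.
$$
For a fixed $k$, the map $\Phi_k$ is surjective if $x_k=e_0$, $y_k=e_0$ and the
other $p-1\geq q$ matrices $x_ly_l\transpose$ include all $E_{ij}$ with
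$i,j\geq1$. By Remark~\ref{rem:basic}\,(2), it is surjective for a dense open
set of choices of the $x_l$ and $y_l$. So some choice makes all $\Phi_k$
surjective. By the same remark, the differential of $\Phi$ is surjective on a
dense open subset of the domain. The image $\msO_p$ of this subset is open by
the implicit function theorem, and dense in $\msR_p$ by continuity.
\end{proof}

\section{The upper bound and the main theorems}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $p\geq q+1$. There is a dense open subset $\msD$ of
$\RRR^{m\times n\times p}$ on which the rank is at most $p+1$.
\end{prop}

\begin{proof}
Let $\pi\colon\RRR^{m\times n\times(p+1)}\to\RRR^{m\times n\times p}$ delete
the first slice, and put $\msD=\pi(\msO_{p+1})$. The map $\pi$ is open and does
not increase the rank, so only density has to be checked. For any $T$, the
tensor $(E_{00};T_0;\ldots;T_{p-1})$ is not in $\msN_{p+1}$. As $p+1\geq q+2$,
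it lies in $\overline{\msR_{p+1}}=\overline{\msO_{p+1}}$ by
Proposition~\ref{prop:closure} and Lemma~\ref{lem:open}. Applying $\pi$ gives
$T\in\overline{\msD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main0}]
Since $p\leq mn$, the tensors with linearly independent slices form a dense
open set $\msU$, and their rank is at least $p$. On the nonempty open set
$\msO_p\cap\msU$ the rank is $p$, so $p$ is typical. Every nonempty open set
meets $\msU\cap\msD$, so every typical rank is $p$ or $p+1$.

(1) By Lemma~\ref{lem:N} and Proposition~\ref{prop:upper}, $\msN_p\cap\msD$ is
a nonempty open set of tensors of rank $p+1$.

(2) By Lemma~\ref{lem:N}, $\msN_p$ is empty. By
Proposition~\ref{prop:closure}, $\msR_p$ is then dense, so $p+1$ is not
typical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We have $mn-p=m+n-1-k$. If $k\leq m+n-2$, a nonsingular bilinear map
$\RRR^m\times\RRR^n\to\RRR^{mn-p}$ exists exactly when $m\#n\leq m+n-1-k$, and
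Theorem~\ref{thm:main0} gives the first two cases. If $k\geq m+n-1$, then
$p\geq mn$. The slices span $\RRR^{m\times n}$ on a dense open set, and there
the rank is $mn$ by Remark~\ref{rem:basic}\,(1).
\end{proof}

We end with the consequence for $p=q+1$ drawn in \cite[Theorem 1.3]{SMS17}. As
in that paper, it rests on a construction of Lam \cite{Lam}: for $a>b\geq0$
there is a nonsingular bilinear map
$\RRR^{b+1}\times\RRR^{a-b+\tau}\to\RRR^a$, where $\tau$ counts the binary
places at which $a-b$ has the digit $0$ and the digits of $a$ and $b$ differ.

\begin{cor}
If $m-1$ and $n-1$ both have the digit $1$ at some binary place, then
$\trank(m,n,q+1)=\{q+1,q+2\}$.
\end{cor}

\begin{proof}
Take $a=m+n-2$ and $b=m-1$. Adding $b$ and $a-b=n-1$ produces a carry. At the
place which receives the last carry, both summands have the digit $0$ and $a$
has the digit $1$. Hence $\tau\geq1$ and $m\#n\leq m+n-2=mn-(q+1)$. Now apply
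Theorem~\ref{thm:main0}\,(1).
\end{proof}

\end{document}
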